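\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[description]{font=\normalfont\scshape}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EA}{{\textup{EA}}}
\newcommand{\ELA}{{\textup{ELA}}}
\newcommand{\EAF}{\mathbf{EAF}}
\newcommand{\ELAF}{\mathbf{ELAF}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\etd}{etd}
\DeclareMathOperator{\ecl}{ecl}
\DeclareMathOperator{\gtp}{gtp}
\DeclareMathOperator{\linspan}{span}
\renewcommand{\leq}{\leqslant}
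\renewcommand{\geq}{\geqslant}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\title[Independence in exponential fields]{Independence in exponential fields from a single amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{03C45, 03C48, 03C65}
\keywords{Exponential field, independence relation, amalgamation, predimension}

\begin{document}

\begin{abstract}
Aslanyan, Henderson, Kamsma and Kirby proved that EA-independence and ELA-independence are NSOP$_1$-like and non-simple, that strong independence is stable when the kernel is very full, and that exponential algebraic independence is strong independence over a closed base. We give a short proof of these four theorems. One construction provides amalgamation, extension and 3-amalgamation for the first three relations. It also shows that strong independence is simple, and hence canonical, for every kernel.
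\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Independence relations and dividing lines}

Several dividing lines in model theory can be recognised from the existence of a well-behaved notion of independence. This is so for simple theories \cite{KP} and for NSOP$_1$ theories \cite{KapRam}. Kamsma \cite{Kam20,Kam24} extended the accompanying uniqueness theorems to a setting which includes abstract elementary classes (AECs) with amalgamation. To place a class in this hierarchy, one therefore writes down a candidate relation and checks a list of axioms.

Aslanyan, Henderson, Kamsma and Kirby \cite{AHKK} did this for three categories of exponential fields, by different means in each case. We show that most of the checking can be done once, with elementary algebra.

\subsection{The main theorems}

\begin{definition}
A field $F$ of characteristic zero with a homomorphism $\exp\colon x\mapsto e^x$ from $(F,+)$ to $F^\times$ is an \emph{exponential field}. The algebraically closed ones are the \emph{EA-fields}, and the EA-fields in which $\exp$ is onto $F^\times$ are the \emph{ELA-fields}.
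\end{definition}

The categories and relations below are defined in Sections~\ref{sec:cat} and~\ref{sec:common}. Theorems~\ref{thm:EA}, \ref{thm:ELA}, \ref{thm:stable} and~\ref{thm:etd} are the main theorems of \cite{AHKK}, where they have the same numbers. The first concerns a relation due to Haykazyan and Kirby \cite{HK}.

\begin{theorem}\label{thm:EA}
On the category $\EAF$ of EA-fields and embeddings, $\ind^{\EA}$ is an independence relation which is NSOP$_1$-like but not simple.
\end{theorem}

\begin{theorem}\label{thm:ELA}
Fix a kernel type $K$. On the category $\ELAF_{K,\mathrm{kp}}$ of ELA-fields of that kernel type and kernel-preserving embeddings, $\ind^{\ELA}$ is an independence relation which is NSOP$_1$-like but not simple.
\end{theorem}

Strong independence $\ind^{\lhd}$ comes from Henderson's thesis \cite{Hen}. The next two categories have kernels of unbounded size, so, as in \cite{AHKK}, the statements refer to each connected component.

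\begin{theorem}\label{thm:stable}
On the category $\ELAF_{\mathrm{vfk},\lhd}$ of ELA-fields with very full kernel and strong embeddings, $\ind^{\lhd}$ is a stable independence relation, and is the canonical one.
\end{theorem}

Conjecture~1.5 of \cite{AHKK} predicts that the hypothesis on the kernel can be dropped. We do not settle this, but our proof uses the hypothesis for the \textsc{Stationarity} axiom alone. It therefore gives the following result, which is not in \cite{AHKK}.

\begin{theorem}\label{thm:simple}
On the category $\ELAF_{\lhd}$ of all ELA-fields and strong embeddings, $\ind^{\lhd}$ is a simple independence relation, and is the canonical one.
\end{theorem}

The last theorem describes the relation $\ind^{\etd}$ attached to the pregeometry $\ecl$ of exponential algebraic closure.

\begin{theorem}\label{thm:etd}
For all subsets $A,B,C$ of an exponential field,
\[
A\ind^{\etd}_C B\quad\Longleftrightarrow\quad A\ind^{\lhd}_{\ecl(C)}B.
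\]
\end{theorem}

\subsection{Comparison with earlier proofs}

In \cite{AHKK}, \textsc{3-amalgamation} is obtained three times. For $\ind^{\EA}$ it is quoted from \cite{HK}, and for $\ind^{\ELA}$ that argument is supplemented by a computation of the kernel. Both use Shelah's lemma on stable systems \cite[Fact~XII.2.5]{She}. For $\ind^{\lhd}$ it is deduced from \textsc{Stationarity} by a general result of \cite{Kam20}. The treatment of $\ind^{\lhd}$ rests on free ELA-extensions and free amalgams, and on the identification of closures with them \cite{Kir13,KZ}. \textsc{Club Local Character} for $\ind^{\EA}$ is obtained by the methods of \cite{KRS}, carried over to positive logic as in \cite{DK}. More recently, Kamsma and Rosick\'y \cite{KR} gave categorical criteria for lifting independence along a functor. They take EA-fields as a running example and leave ELA-fields aside.

Our main observation is that the plain field-theoretic amalgam of an independent cube works in all three categories. One specialisation argument shows both that the exponential maps fit together and that the kernel does not grow. In the strong case, the three faces of the cube then yield the chain
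\[
F_{23}\;\lhd\;F_1+F_{23}\;\lhd\;F_{12}+F_{23}\;\lhd\;F_{12}+F_{13}+F_{23},
\]
which contains everything that is left to prove. Ordinary amalgamation and \textsc{Extension} follow from a degenerate cube.

None of the results mentioned in the first paragraph is quoted in our proof. Beyond basic algebra we use Kamsma's canonicity theorem, for the word ``canonical'', and Kirby's theorem on $\ecl$, for Theorem~\ref{thm:etd} only. Both play the same roles in \cite{AHKK}. We also take the definition of very full kernel in an equivalent form from \cite{KZ}.

Several of the ideas are older. Gluing exponential maps inside an amalgam of fields follows \cite{HK}. The specialisation is an algebraic form of Shelah's lemma, of a kind familiar from difference fields \cite{CH}. The predimension calculus goes back to Hrushovski \cite{Hru}; see \cite{Wag}, and \cite{Kir13,BK} for exponential fields. We reprove the little of it that we need. Other sources are named where they are used.

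\subsection{Overview of the paper}

Section~\ref{sec:axioms} lists the axioms and Section~\ref{sec:cat} sets up the categories. Section~\ref{sec:common} proves the properties common to the three relations. Theorems~\ref{thm:EA} and~\ref{thm:ELA} are completed in Section~\ref{sec:EA}, Theorems~\ref{thm:stable} and~\ref{thm:simple} in Section~\ref{sec:strong}, and Theorem~\ref{thm:etd} in Section~\ref{sec:etd}.

\section{The hierarchy of independence relations}\label{sec:axioms}

We use the definitions of \cite[Section~2]{AHKK}, and write $AB$ for $A\cup B$. In a category of structures and embeddings we call the objects \emph{models}, and we call $M\subseteq N$ a \emph{submodel} if the inclusion is an arrow. A category closed under isomorphisms is an \emph{AEC} if the following hold.
\begin{itemize}
\item If $M\subseteq M'$ are submodels of $N$, then $M$ is a submodel of $M'$.
\item The union of a chain of submodel inclusions is a model having each member as a submodel, and is a submodel of any other such model.
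\item For some cardinal $\kappa$, each subset $X$ of a model lies in a submodel of size at most $|X|+\kappa$.
\end{itemize}
Suppose the category has amalgamation. Two tuples, possibly infinite, have the same \emph{Galois type} if they are identified by arrows into a common model. We write $\gtp(a/C)$ for the Galois type of $a$ together with a fixed enumeration of $C$.

\begin{definition}
An \emph{independence relation} is a ternary relation on the subsets of each model which is preserved and reflected by arrows (\textsc{Invariance}) and satisfies:
\begin{description}
\item[Normality] $A\ind_CB$ implies $A\ind_CBC$.
\item[Existence] $A\ind_CC$ always holds.
\item[Symmetry] $A\ind_CB$ implies $B\ind_CA$.
\item[Monotonicity] $A\ind_CB$ implies $A\ind_CD$ for $D\subseteq B$.
\item[Transitivity] For $C\subseteq D$, $A\ind_CD$ and $A\ind_DB$ together imply $A\ind_CB$.
\item[Finite Character] $A\ind_CB$ holds once $A_0\ind_CB$ holds for all finite $A_0\subseteq A$.
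\end{description}
\end{definition}

\begin{definition}
An independence relation on an AEC with amalgamation is \emph{NSOP$_1$-like} if it has the first three properties below, \emph{simple} if it has the first four, and \emph{stable} if it has all five.
\begin{description}
\item[Extension] Given $a\ind_CB$ in $M$ and $B\subseteq B'\subseteq M$, some extension of $M$ contains a tuple $a'$ with $\gtp(a'/BC)=\gtp(a/BC)$ and $a'\ind_CB'$.
\item[3-amalgamation] Let $F_0\to F_i\to F_{ij}=F_{ji}$, for distinct $i,j\in\{1,2,3\}$, be a commuting diagram with $F_i\ind_{F_0}F_j$ in each $F_{ij}$. Then there are arrows from the $F_{ij}$ to one model which keep the diagram commutative and make $F_1\ind_{F_0}F_{23}$.
\item[Club Local Character] For some regular $\lambda$, whenever $A,B$ are subsets of a model and $A$ is finite, $A\ind_{B_0}B$ holds for all $B_0$ in a club. Here a \emph{club} is a cofinal family of subsets of $B$ of size $<\lambda$ which is closed under unions of non-empty chains of length $<\lambda$.
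\item[Base-Monotonicity] $A\ind_CB$ implies $A\ind_DB$ for $C\subseteq D\subseteq B$.
\item[Stationarity] When $C$ is a submodel, two tuples which are independent from $B$ over $C$ and have the same Galois type over $C$ also have the same Galois type over $BC$.
\end{description}
\end{definition}

A simple independence relation is \emph{canonical} in the following sense. We state Kamsma's theorem in the form for AECs recorded in \cite[Fact~2.16]{AHKK}.

\begin{fact}[{\cite[Theorem~1.3]{Kam24}}]\label{fact:canon}
On an AEC with amalgamation, a simple independence relation and an NSOP$_1$-like one agree whenever the base is a submodel.
\end{fact}

We write $\ind^{\td}$ for algebraic independence in fields and use its standard properties freely. In particular, if $A,B$ are fields containing an algebraically closed field $C$, and $A\ind^{\td}_CB$, then the ring they generate is $A\otimes_CB$, and $A\cap B=C$.

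\section{Three categories of exponential fields}\label{sec:cat}

\subsection{Strong subspaces}

A \emph{partial exponential map} on a field $\Omega$ of characteristic zero is a homomorphism from a $\Q$-subspace of $\Omega$ to $\Omega^\times$. Given such a map, a \emph{space} will mean a $\Q$-subspace of its domain which contains its kernel. For a space $V$, let $\gen V$ be the field generated by $V\cup e^V$. A space $U\supseteq V$ is \emph{finite over} $V$ if $\dim_\Q(U/V)$ is finite, and then we put
\[
\delta(U/V)=\td(\gen U/\gen V)-\dim_\Q(U/V).
\]
This is the predimension called $\Delta$ in \cite{AHKK}. It is additive in towers. If $U$ is finite over $U\cap V$ then, because $(U+V)/V\cong U/(U\cap V)$,
\begin{equation}\label{eq:submod}
\delta(U+V/V)\leq\delta(U/U\cap V),
\end{equation}
with equality exactly when $\gen U\ind^{\td}_{\gen{U\cap V}}\gen V$.

For spaces $V\subseteq W$, we say that $V$ is \emph{strong} in $W$, written $V\lhd W$, if $\delta(U/V)\geq0$ for every $U\subseteq W$ finite over $V$.

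\begin{lemma}\label{lem:strong}
\begin{enumerate}
\item The relation $\lhd$ is transitive. The spaces strong in a given $W$ are closed under intersections and directed unions.
\item If $V\lhd W$, every finite subset of $W$ lies in some $U\lhd W$ finite over $V$.
\item Let $V\lhd W$ and $x\in W\setminus V$. If one of $x,e^x$ is algebraic over $\gen V$, then the other is transcendental over $\gen V$, and $V+\Q x\lhd W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $T\subseteq V\lhd W$, and let $U\subseteq W$ be finite over $T$. By \eqref{eq:submod} we have $\delta(U/U\cap V)\geq0$, so
\[
\delta(U/T)\geq\delta(U\cap V/T).
\]
If $T\lhd V$ the right side is non-negative, which gives transitivity. If $T$ is an intersection of strong spaces and $U\neq T$, take for $V$ one of them which does not contain $U$. The right side is then non-negative by induction on $\dim_\Q(U/T)$. Finally, the transcendence degree and linear dimension of a finite tuple over a directed union are attained over all large enough members.

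(2) Among the $U\subseteq W$ which are finite over $V$ and contain the given set, take one minimising the natural number $\delta(U/V)$. It is strong by additivity.

(3) We have $0\leq\delta(V+\Q x/V)=\td(x,e^x/\gen V)-1\leq0$. This gives the first claim, and additivity gives the second.
\end{proof}

The next lemma is our main tool for strong inclusions.

\begin{lemma}\label{lem:transfer}
Let $C\subseteq U\lhd V$ and $C\subseteq B$ be spaces with $\gen V\ind^{\td}_{\gen C}\gen B$. Then $U+B\lhd V+B$.
\end{lemma}

\begin{proof}
A subspace of $V+B$ finite over $U+B$ has the form $U'+B$, with $U'\subseteq V$ finite over $U$. By independence, and since $U\lhd V$,
\[
\td(\gen{U'+B}/\gen{U+B})=\td(\gen{U'}/\gen U)\geq\dim_\Q\frac{U'}{U}\geq\dim_\Q\frac{U'+B}{U+B}.\qedhere
\]
\end{proof}

\subsection{Extending exponential maps}

In this subsection $\Omega$ is algebraically closed. Then $\Omega^\times$ is divisible, so a homomorphism into $\Omega^\times$ extends to any larger abelian group. In particular, every partial exponential map extends to a total one. The next two lemmas control the kernel.

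\begin{lemma}\label{lem:glue}
\begin{enumerate}
\item Partial exponential maps with domains $V$ and $W$ which agree on $V\cap W$ have a unique common extension to $V+W$. If $e^V\cap e^W=e^{V\cap W}$, its kernel is the sum of the two kernels.
\item If $x\in\Omega\setminus V$ and $y\in\Omega^\times$, a partial exponential map with domain $V$ extends to $V+\Q x$ with $e^x=y$. If $e^V$ contains all roots of unity but not $y$, the kernel is unchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $e^{v+w}=e^ve^w$. Under the extra hypothesis, if this is $1$ then $e^v=e^u$ for some $u\in V\cap W$, and $v+w=(v-u)+(w+u)$ is a sum of kernel elements.

(2) Use any homomorphism $\Q x\to\Omega^\times$ sending $x$ to $y$. A divisible subgroup containing the roots of unity contains all roots of its elements. So under the extra hypothesis no non-zero power of $y$ is in $e^V$, and $e^{v+qx}=1$ forces $q=0$.
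\end{proof}

The following is a version of \cite[Construction~2.13]{Kir13} inside a prescribed field. We need neither freeness nor uniqueness of the result.

\begin{lemma}\label{lem:complete}
Suppose a partial exponential map has domain $V_0$ with $|V_0|<|\Omega|$, and its image contains all roots of unity. Then it extends to a surjection $\Omega\to\Omega^\times$ with the same kernel, for which $V_0\lhd\Omega$.
\end{lemma}

\begin{proof}
Enumerate $\Omega^\times$ in order type $|\Omega|$, and put each element $z$ in turn into the domain and then into the image, taking unions at limits. At each step the current domain $V$ is infinite and smaller than $\Omega$, so some $t\in\Omega$ is transcendental over $\gen V$. Using Lemma~\ref{lem:glue}(2), set $e^z=t$ if $z$ is missing from the domain, or $e^t=z$ if it is missing from the image. The kernel never changes. Each step adds one to the linear dimension and at least one to the transcendence degree, so it is a strong extension. By induction $V_0$ is strong in every stage, hence in their union.
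\end{proof}

\subsection{Embeddings and closure operators}

An inclusion $F\subseteq F'$ of exponential fields is \emph{kernel-preserving} if $F$ contains the kernel of $F'$, and \emph{strong} if in addition $F\lhd F'$. Call a space $V$ in an exponential field $F$ \emph{ELA-closed} if it contains every $x\in F$ such that $x$ or $e^x$ is algebraic over $\gen V$. Then $V=\gen V$. When $F$ is an ELA-field, these spaces are exactly the ELA-subfields containing the kernel. Our categories are as follows.
\begin{center}
\begin{tabular}{llll}
Category & Models & Arrows & Submodels\\ \hline
$\EAF$ & EA-fields & all embeddings & EA-subfields\\
$\ELAF_{\mathrm{kp}}$ & ELA-fields & kernel-preserving & ELA-closed spaces\\
$\ELAF_{\lhd}$ & ELA-fields & strong & strong ELA-closed spaces
\end{tabular}
\end{center}

In each case submodels are closed under intersections and directed unions, by Lemma~\ref{lem:strong}(1) for $\ELAF_\lhd$. So every subset $X$ of a model lies in a least submodel $[X]$, and $[X]$ is the directed union of the $[X_0]$ for finite $X_0\subseteq X$. If $M$ is a submodel of $N$, the submodels of $M$ are just the submodels of $N$ contained in $M$. Hence the operator $[-]$ commutes with arrows.

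In particular, arrows preserve the isomorphism type of $[\emptyset]$. Fixing this type gives a full subcategory, which we call a \emph{component}. By Corollary~\ref{cor:ext} below, these are the connected components. In $\ELAF_{\mathrm{kp}}$ the type $K$ of $[\emptyset]$ is called the \emph{kernel type}, and its component is $\ELAF_{K,\mathrm{kp}}$.

\begin{lemma}\label{lem:AEC}
In all three categories $|[X]|\leq|X|+|[\emptyset]|$. Every component is an AEC, and so is the whole of $\EAF$.
\end{lemma}

\begin{proof}
In the first two categories the bound is a matter of counting. In the third we may take $X$ finite, and put it in a strong space $U$ finite over $[\emptyset]$. The least ELA-closed space containing $U$ has the same size as $U$. It is reached from $U$ by steps as in Lemma~\ref{lem:strong}(3) and unions of chains, so it is strong, and therefore contains $[X]$.

The union of a chain of models is a model having each member as a submodel, since every condition involved concerns finitely many elements. The other AEC axioms were noted above. In $\EAF$, the field $[\emptyset]$ is always countable.
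\end{proof}

\section{Independence and amalgamation}\label{sec:common}

In this section we work in any one of the three categories.

\begin{definition}\label{def:ind}
For subsets $A,B,C$ of a model $F$, write $A\ind_CB$ if
\begin{enumerate}[label=(I\arabic*)]
\item $[AC]\ind^{\td}_{[C]}[BC]$, and
\item in the case of $\ELAF_\lhd$ only, $[AC]+[BC]\lhd F$.
\end{enumerate}
This relation is denoted $\ind^{\EA}$ on $\EAF$, $\ind^{\ELA}$ on $\ELAF_{\mathrm{kp}}$, and $\ind^{\lhd}$ on $\ELAF_\lhd$.
\end{definition}

\begin{proposition}\label{prop:basic}
The relation $\ind$ is an independence relation.
\end{proposition}

\begin{proof}
\textsc{Normality}, \textsc{Existence} and \textsc{Symmetry} are immediate. \textsc{Invariance} holds because $[-]$ commutes with arrows and $\lhd$ is transitive. \textsc{Finite Character} holds because (I1) and (I2) pass to directed unions.

For \textsc{Monotonicity}, let $A\ind_CB$ and $D\subseteq B$. Condition (I1) is inherited. For (I2), Lemma~\ref{lem:transfer} applied to $[DC]\lhd[BC]$ gives $[AC]+[DC]\lhd[AC]+[BC]\lhd F$.

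For \textsc{Transitivity}, let $C\subseteq D$, $A\ind_CD$ and $A\ind_DB$. It suffices to prove $A\ind_CBD$. Condition (I1) follows from transitivity of $\ind^{\td}$. For (I2), the first independence gives $[AC]+[D]\lhd[AD]$. By the second, Lemma~\ref{lem:transfer} applies over $[D]$ and gives $[AC]+[BD]\lhd[AD]+[BD]\lhd F$.
\end{proof}

\begin{proposition}\label{prop:cube}
The relation $\ind$ has \textsc{3-amalgamation}.
\end{proposition}

\begin{proof}
\emph{The fields.} Choose a transcendence basis $T_i$ of $F_i$ over $F_0$, and a transcendence basis $T_{ij}$ of $F_{ij}$ over $F_iF_j$. Take an algebraically closed field $\Omega\supseteq F_0$ of larger cardinality than every $F_{ij}$, and map the disjoint union of the six bases injectively onto a set algebraically independent over $F_0$. This map extends to field embeddings $F_i\to\Omega$ over $F_0$. The fields $F_i$ and $F_j$ generate the ring $F_i\otimes_{F_0}F_j$ both in $F_{ij}$ and in $\Omega$, so their embeddings combine, and then extend to $F_{ij}$ with the prescribed values on $T_{ij}$. Identify all the fields with their images. From the bases we read off
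\begin{equation}\label{eq:three}
F_1\ind^{\td}_{F_0}F_{23},\qquad F_{12}\ind^{\td}_{F_2}F_{23},\qquad F_{13}\ind^{\td}_{F_1F_3}F_{12}F_{23}.
\end{equation}

\emph{Their intersections.} We have $F_{12}\cap F_{23}=F_2$, and we claim that
\begin{equation}\label{eq:meet}
F_{13}\cap(F_{12}+F_{23})=F_1+F_3,\qquad
F_{13}^\times\cap(F_{12}^\times\cdot F_{23}^\times)=F_1^\times\cdot F_3^\times.
\end{equation}
The set $T=T_2\cup T_{12}\cup T_{23}$ is algebraically independent over $F_{13}$. Given $x\in F_{12}$ and $y\in F_{23}$, choose non-zero polynomials $p\in F_1[T]$ and $q\in F_3[T]$ such that $x$ is integral over $F_1[T,1/p]$ and $y$ is integral over $F_3[T,1/q]$. Substitute for the variables $T$ rational numbers at which $pq\neq0$. Since $F_{13}$ is algebraically closed, this substitution extends, by integrality, to a homomorphism of $F_{13}$-algebras
\[
\pi\colon F_{13}[T,1/(pq),x,y]\longrightarrow F_{13}.
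\]
Now $\pi(x)$ is integral over $F_1$, so lies in $F_1$. Likewise $\pi(y)\in F_3$. If $x+y\in F_{13}$ then $x+y=\pi(x)+\pi(y)$, and if $xy\in F_{13}$ then $xy=\pi(x)\pi(y)$. This proves \eqref{eq:meet}.

\emph{The exponential map.} By Lemma~\ref{lem:glue}(1), the maps on $F_{12}$ and $F_{23}$ extend to $F_{12}+F_{23}$. The result agrees with the map of $F_{13}$ on $F_1+F_3$, so by \eqref{eq:meet} we can glue again to get a map on
\[
S=F_{12}+F_{13}+F_{23}.
\]
In $\EAF$, extend it to $\Omega$ in any way. In the other two categories all the given maps are surjective and have the same kernel. The extra hypothesis of Lemma~\ref{lem:glue}(1) then holds for both gluings, by $F_{12}^\times\cap F_{23}^\times=F_2^\times$ and by the second part of \eqref{eq:meet}. So the kernel has not grown, and we extend to $\Omega$ by Lemma~\ref{lem:complete}. In view of \eqref{eq:three}, this finishes the proof for $\EAF$ and $\ELAF_{\mathrm{kp}}$.

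\emph{Strongness.} In $\ELAF_\lhd$ the hypotheses include
\[
F_0\lhd F_1,\qquad F_1+F_2\lhd F_{12},\qquad F_1+F_3\lhd F_{13}.
\]
Apply Lemma~\ref{lem:transfer} to each of these, with the corresponding independence in \eqref{eq:three}. We get the first three links of the chain
\[
F_{23}\;\lhd\;F_1+F_{23}\;\lhd\;F_{12}+F_{23}\;\lhd\;S\;\lhd\;\Omega,
\]
and the last comes from Lemma~\ref{lem:complete}. So $F_{23}\lhd\Omega$, and $F_{12},F_{13}\lhd\Omega$ by symmetry. Also $F_1+F_{23}\lhd\Omega$, which is (I2).
\end{proof}

\begin{corollary}\label{cor:ext}
Any arrows $A\leftarrow C\to B$ can be amalgamated with $A\ind_CB$. Moreover $\ind$ has \textsc{Extension}.
\end{corollary}

\begin{proof}
For the first claim, apply Proposition~\ref{prop:cube} with $F_0=F_2=F_3=C$, $F_1=F_{12}=F_{13}=A$ and $F_{23}=B$.

Now let $a\ind_CB$ in $M$. Amalgamating two copies of $M$ over $[BC]$ gives an extension $N$ of $M$ and an arrow $f\colon M\to N$ fixing $[BC]$ pointwise, with $f(M)\ind_{BC}M$. Then $a'=f(a)$ has the same Galois type as $a$ over $BC$. We have $a'\ind_CBC$ and $a'\ind_{BC}M$, so $a'\ind_CM$ by \textsc{Transitivity}. Thus $a'\ind_CB'$ for every $B'\subseteq M$.
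\end{proof}

\section{EA-independence and ELA-independence}\label{sec:EA}

Here the category is $\EAF$ or $\ELAF_{K,\mathrm{kp}}$. The cardinal $\kappa=|[\emptyset]|$ is then the same in all models. The next argument is a shortened form of \cite[Proposition~5.6]{AHKK}, and serves for both relations.

\begin{proposition}\label{prop:club}
The relation $\ind$ has \textsc{Club Local Character} with $\lambda=\kappa^+$.
\end{proposition}

\begin{proof}
Let $A,B\subseteq F$ with $A$ finite. For each finite tuple $x$ from $F$, choose a finite $S_x\subseteq B$ with $\td(x/[S_x])=\td(x/[B])$. Consider the sets $B_0\subseteq B$ of size at most $\kappa$ which contain $S_x$ for every finite tuple $x$ from $[AB_0]$. For such $B_0$ and $x$ we have $\td(x/[B_0])=\td(x/[B])$, so $A\ind_{B_0}B$.

These sets are closed under unions of chains of length $<\kappa^+$, by the finite character of $[-]$. They are also cofinal. Indeed, starting from any $B_0$ of size at most $\kappa$, add the $S_x$ for all $x$ from $[AB_0]$, and repeat $\omega$ times. By Lemma~\ref{lem:AEC} the size stays at most $\kappa$.
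\end{proof}

A variant of \cite[Example~4.3]{AHKK} also covers both relations.

\begin{example}\label{ex:base}
Every model has a proper extension, by divisibility or by Lemma~\ref{lem:complete}. So, given a model $C$, take extensions $C\subsetneq A$ and $C\subsetneq D\subsetneq B$. Place $A$ and $B$ in an algebraically closed field $\Omega$ of larger cardinality so that $A\ind^{\td}_CB$, and glue their exponential maps by Lemma~\ref{lem:glue}(1).

Pick $a\in A\setminus C$, $d\in D\setminus C$ and $b\in B\setminus D$, and compute in $A\otimes_CB$. The product $ad$ is not in $A+B$, since its image in $(A/C)\otimes_C(B/C)$ is non-zero. The sum $a+b$ has tensor rank two, so it is neither zero nor in $A^\times\cdot B^\times$. By Lemma~\ref{lem:glue}(2) we may therefore put
\[
e^{ad}=a+b,
\]
and in the ELA case the kernel has still not grown. Extend the map to $\Omega$, using Lemma~\ref{lem:complete} in the ELA case. Then $A,B,C,D$ are submodels of $\Omega$ and $A\ind_CB$. But $b=e^{ad}-a$ lies in $[AD]\cap B$ and not in $D$, so $A\ind_DB$ fails.
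\end{example}

\begin{proof}[Proof of Theorems~\ref{thm:EA} and~\ref{thm:ELA}]
By Lemma~\ref{lem:AEC}, Section~\ref{sec:common} and Proposition~\ref{prop:club}, the categories are AECs with amalgamation and the relations are NSOP$_1$-like. Example~\ref{ex:base} shows that \textsc{Base-Monotonicity} fails in every component, even when all four sets are submodels.
\end{proof}

\section{Strong independence}\label{sec:strong}

We now work in $\ELAF_\lhd$.

\subsection{Arbitrary kernels}

The following relative of \cite[Proposition~6.2]{AHKK} lets us test independence on any space, without forming its closure.

\begin{lemma}\label{lem:test}
Let $C\subseteq B$ be submodels of $F$, and let $V\supseteq C$ be a space with $\gen V\ind^{\td}_CB$ and $V+B\lhd F$. Then $V\ind^{\lhd}_CB$.
\end{lemma}

\begin{proof}
The hypotheses on $V$ pass to unions of chains. By Zorn's lemma and \textsc{Monotonicity} we may therefore assume that $V$ is maximal subject to them. It is enough to show that $V$ is a submodel, since the hypotheses are then (I1) and (I2). Lemma~\ref{lem:transfer} applied to $C\lhd B$ gives $V\lhd V+B\lhd F$.

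To see that $V$ is ELA-closed, suppose one of $x,e^x$ is algebraic over $\gen V$. If $x\notin V+B$ then, by Lemma~\ref{lem:strong}(3), the other is transcendental over $\gen{V+B}$, and $V+\Q x+B\lhd F$. So $V+\Q x$ satisfies both hypotheses, against maximality. Hence $x=v+b$ with $v\in V$ and $b\in B$. Now one of the elements $b,e^b$ of $B$ is algebraic over $\gen V$, and so over $C$ by independence. Since $C$ is ELA-closed we get $b\in C$, and so $x\in V$.
\end{proof}

\begin{proposition}\label{prop:baselocal}
The relation $\ind^{\lhd}$ has \textsc{Base-Monotonicity}, and has \textsc{Club Local Character} with $\lambda=\aleph_0$.
\end{proposition}

\begin{proof}
Suppose $A\ind^{\lhd}_CB$ and $C\subseteq D\subseteq B$, and put $V=[AC]+[D]$. Then $\gen V\ind^{\td}_{[D]}[B]$ and $V+[B]=[AC]+[B]\lhd F$. Lemma~\ref{lem:test} gives $A\ind^{\lhd}_DB$.

Now let $A$ be finite and $B$ arbitrary. By Lemma~\ref{lem:strong}(2) there is a finite tuple $a$ containing $A$ with $[B]+\linspan(a)\lhd F$. For all large enough finite $B_0\subseteq B$ we have $\td(a,e^a/[B_0])=\td(a,e^a/[B])$. For these $B_0$, Lemma~\ref{lem:test} applied to $V=[B_0]+\linspan(a)$ gives $A\ind^{\lhd}_{B_0}B$. The finite subsets of $B$ containing a given one form a club.
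\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Lemma~\ref{lem:AEC}, Section~\ref{sec:common} and Proposition~\ref{prop:baselocal} show that each component is an AEC with amalgamation on which $\ind^{\lhd}$ is simple. It is canonical by Fact~\ref{fact:canon}.
\end{proof}

\subsection{Very full kernels}

A \emph{coherent system of roots} of $y\in F^\times$ is a sequence $(y_m)_{m\geq1}$ with $y_1=y$ and $y_{mn}^n=y_m$ for all $m,n$.

\begin{definition}
An ELA-field has \emph{very full kernel} if every coherent system of roots of $1$ is $(e^{k/m})_{m\geq1}$ for some $k$ in the kernel.
\end{definition}

By \cite[Lemma~3.4]{KZ} this is equivalent to the definition in \cite{AHKK}, which asks that the kernel modulo its divisible part be $\hat{\mathbb Z}$. The property is constant on components. It implies that every coherent system of roots of any $y\in F^\times$ has the form $(e^{x/m})_{m\geq1}$: take one logarithm of $y$ and correct it by a kernel element. The extension step in the next proof is that of \cite[Proposition~3.13]{KZ}.

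\begin{proposition}\label{prop:stat}
On ELA-fields with very full kernel, $\ind^{\lhd}$ has \textsc{Stationarity}.
\end{proposition}

\begin{proof}
Let $C$ be a submodel of $F$, let $a_i\ind^{\lhd}_CB$ for $i=1,2$, and suppose $\gtp(a_1/C)=\gtp(a_2/C)$. We may assume $B=[BC]$. Put $A_i=[a_iC]$. Since $[-]$ commutes with arrows, there is an isomorphism $A_1\to A_2$ over $C$ taking $a_1$ to $a_2$. By (I1), $\gen{A_i+B}$ is the fraction field of $A_i\otimes_CB$, so this extends to a field isomorphism $\gen{A_1+B}\to\gen{A_2+B}$ over $B$. By (I2), with $V=A_1+B$ we have a field embedding $\theta\colon\gen V\to F$ such that
\begin{equation}\label{eq:theta}
V\lhd F,\qquad\theta(V)\lhd F,\qquad\theta(e^v)=e^{\theta(v)}\ \text{ for all }v\in V.
\end{equation}
By Zorn's lemma, enlarge $(V,\theta)$ to a maximal pair satisfying \eqref{eq:theta}.

We claim that $V$ is ELA-closed. Let $L$ be the algebraic closure of $\gen V$ in $F$, and extend $\theta$ to a field embedding $L\to F$. Suppose that $x\notin V$, and that $x$ or $e^x$ lies in $L$. In the first case put $x'=\theta(x)$. In the second, use the very full kernel to choose $x'$ with $e^{x'/m}=\theta(e^{x/m})$ for all $m$. Then $x'\notin\theta(V)$, since $x'=\theta(v)$ would put $x-v$ in the kernel. By Lemma~\ref{lem:strong}(3), both $V+\Q x$ and $\theta(V)+\Q x'$ are strong in $F$.

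In the first case the same lemma says that $e^x$ and $e^{x'}$ are transcendental over $L$ and $\theta(L)$ respectively. So $e^{x/m}\mapsto e^{x'/m}$ defines compatible extensions of $\theta$ to the fields $L(e^{x/m})$. In the second case $x$ and $x'$ are transcendental over $L$ and $\theta(L)$, and we extend by $x\mapsto x'$. Either way \eqref{eq:theta} holds for $V+\Q x$, against maximality.

So $V$ is a submodel, and $\theta\colon V\to F$ is an arrow which fixes $B$ and takes $a_1$ to $a_2$. Amalgamating it with the inclusion $V\to F$ gives $\gtp(a_1/B)=\gtp(a_2/B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
The category $\ELAF_{\mathrm{vfk},\lhd}$ is a union of components of $\ELAF_\lhd$. Apply Theorem~\ref{thm:simple} and Proposition~\ref{prop:stat}.
\end{proof}

\section{Exponential algebraic independence}\label{sec:etd}

Let $F$ be any exponential field. We define $\ind^{\lhd}$ on $F$ by (I1) and (I2), where $[X]$ is the least strong ELA-closed space containing $X$. For an ELA-field this is Definition~\ref{def:ind}. In general it means that roots and logarithms are taken as far as they exist in $F$.

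The set $\ecl(X)$ consists of the coordinates of non-singular solutions in $F$ of square systems of exponential polynomial equations with parameters from $X$. It is an exponential subfield. It is also an ELA-closed space, as the equations $p(x)=0$ and $p(e^x)=0$ show for a minimal polynomial $p$.

\begin{fact}[{\cite[Theorems~1.1--1.3]{Kir10}}]\label{fact:ecl}
The operator $\ecl$ is a pregeometry. Write $\etd$ for its dimension function, and let $C_0=\ecl(\emptyset)$.
\begin{enumerate}
\item If $C=\ecl(C)$ and $W$ is finite over $C$, then $\etd(W/C)\leq\delta(W/C)$.
\item For a finite tuple $a$, $\etd(a)$ is the least value of $\delta(W/C_0)$ among the spaces $W$ which contain $a$ and are finite over $C_0$.
\end{enumerate}
\end{fact}

By definition, $A\ind^{\etd}_CB$ means that $\etd(a/BC)=\etd(a/C)$ for all finite tuples $a$ from $A$. By (1), every $\ecl$-closed set is strong, so $[X]\subseteq\ecl(X)$. We need the following relative form of (2).

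\begin{lemma}\label{lem:etd}
Equality holds in Fact~\ref{fact:ecl}(1) if and only if $W\lhd F$.
\end{lemma}

\begin{proof}
If equality holds and $W'$ is finite over $W$, then $\delta(W'/C)\geq\etd(W'/C)\geq\delta(W/C)$. So $W\lhd F$.

Conversely, let $W=C+\linspan(w)\lhd F$ with $w$ finite. Choose a finite tuple $c$ from $C$ with $\etd(w/c)=\etd(w/C)$, and a space $U\lhd W$ finite over $C_0$ which contains $w$ and $c$. Then $U=(U\cap C)+\linspan(w)$. Both $U$ and $U\cap C$ are strong in $F$, so by Fact~\ref{fact:ecl}(2) the functions $\etd(-)$ and $\delta(-/C_0)$ agree on them. With \eqref{eq:submod} this gives
\[
\delta(W/C)\leq\delta(U/U\cap C)=\etd(w/U\cap C)=\etd(W/C).\qedhere
\]
\end{proof}

The theorem now follows from the usual comparison of dimension and predimension in Hrushovski constructions, as in \cite{Wag}.

\begin{proof}[Proof of Theorem~\ref{thm:etd}]
Neither side changes if we replace $C$ by $\ecl(C)$, and then $A$ and $B$ by $[AC]$ and $[BC]$. Each side now implies $A\cap B=C$, so assume this. Let $U\lhd A$ and $V\lhd B$ be finite over $C$. By Lemma~\ref{lem:strong}(2), such spaces form directed families with unions $A$ and $B$. By Lemma~\ref{lem:etd} and \eqref{eq:submod},
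\[
\etd(U+V/C)\leq\delta(U+V/C)\leq\delta(U/C)+\delta(V/C)=\etd(U/C)+\etd(V/C).
\]
We have $A\ind^{\etd}_CB$ exactly when the two ends are equal for all $U$ and $V$. By the equality cases of the two inequalities, this says that
\[
U+V\lhd F\quad\text{and}\quad\gen U\ind^{\td}_C\gen V\qquad\text{for all $U$ and $V$.}
\]
Taking directed unions, this condition implies $A\ind^{\lhd}_CB$. Conversely, suppose $A\ind^{\lhd}_CB$. Then $\gen U\ind^{\td}_C\gen V$, and two applications of Lemma~\ref{lem:transfer} give $U+V\lhd U+B\lhd A+B\lhd F$.
\end{proof}

\end{document}
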